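\documentclass[aps,nofootinbib,floatfix]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Real Scalar Field Scattering with Frequency-Uniform Polynomial Approximation around the Schwarzschild-de Sitter Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polynomial fits of the radius against the tortoise coordinate have been used to compute scalar waves around the Schwarzschild-de Sitter black hole. We find the exact convergence rate of the best such fit, which is only root-exponential in the degree. We then construct a different polynomial approximation, with the boundary conditions imposed at the horizons themselves. We prove that it converges geometrically, uniformly in the whole static region and over all real frequencies. For the multipole $l$, a degree of order $\ln Q\,[(l+1)\ln Q+\ln(1/\varepsilon)]$ gives the field to accuracy $\varepsilon$ and the transmission coefficient to relative accuracy $\varepsilon$. Here $Q=1+2r_c/r_e$, and $r_e$, $r_c$ are the horizon radii. The estimate holds for every subextremal cosmological constant, from the Nariai limit to widely separated horizons. The order $\ln(1/\varepsilon)$ is optimal among all approximations that are rational in the frequency.
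\end{abstract}

\maketitle

\section{Introduction}

The Hawking radiation of a black hole is filtered by the potential barrier outside its horizon. To find the emitted spectrum, or to follow a scattered pulse, one has to solve the radial wave equation for all frequencies. In Schwarzschild-de Sitter (SdS) space this equation is posed between the event horizon $r_e$ and the cosmological horizon $r_c$. Its potential is explicit in the radius $r$ but not in the tortoise coordinate $x$.

Brevik and Simonsen \cite{Brevik} dealt with this by a tangent approximation, and Tian et al.\ \cite{Tian} by a polynomial fit of $r(x)$. Liu, Liu, Zhang and Yu \cite{Liu} moved the boundary conditions to the ends of the interval on which the polynomial is reliable, and computed the field for $\Lambda M^2=0.11$ and $10^{-3}$. Their calculation cuts off both horizons and has no error bound.

Other methods work directly with $r$. For conformally coupled fields the solutions are Heun functions \cite{STU,MN}. The local series at the two horizons are exact, but they converge more and more slowly at a common matching point as $r_e/r_c\to0$. For the minimally coupled field there are low-frequency expansions \cite{Crispino,CMP}. WKB formulas and transmission bounds are reviewed in Ref.~\cite{KZ}. Spectral methods on horizon-penetrating slices are very accurate in practice \cite{Jaramillo,Macedo}, and so are numerically compressed rational boundary kernels \cite{Lau}. Rigorous enclosures of a Schwarzschild amplitude are available on compact sets of frequencies \cite{Batic}. For equations on a finite interval there are series with frequency-independent truncation error \cite{KNT} and solvers with frequency-independent cost \cite{Bremer,Agocs}. We know of no earlier proof of geometric convergence for SdS scattering that is uniform up to both horizons and over the whole frequency axis.

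Here we give such a proof, with a degree that is linear in $l$ and polylogarithmic in $1/(\Lambda M^2)$ (Theorem \ref{main}). We also show that the fit of Refs.~\cite{Tian,Liu} cannot converge geometrically (Theorem \ref{fit}), and that our dependence on the accuracy is optimal (Theorem \ref{opt}). Approximating a slowly varying amplitude is the idea behind Levin's method \cite{Levin} and the hyperboloidal methods. The new ingredient is a Galerkin weight, modelled on the red-shift multiplier of Dafermos and Rodnianski \cite{DR}, which makes the scheme coercive for every degree and every real frequency.

Section II describes the field and the complex tortoise coordinate. Section III contains the three theorems and applies them to the two cases of Ref.~\cite{Liu}. Section IV concludes. We use the signature $(+,-,-,-)$ and geometric units.

\section{Scalar Field in Schwarzschild-de Sitter Space}

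The metric is
\begin{equation}
ds^2=f\,dt^2-f^{-1}dr^2-r^2d\Omega^2,\qquad
f=1-\frac{2M}{r}-\frac{\Lambda}{3}r^2=\frac{\Lambda}{3r}(r-r_e)(r_c-r)(r-r_o),
\end{equation}
where $M>0$, $0<9\Lambda M^2<1$ and $r_o=-(r_e+r_c)$. Comparing coefficients gives $3/\Lambda=r_e^2+r_er_c+r_c^2$. We write $K_i=\frac12|f_r(r_i)|$ for the surface gravities and put
\begin{equation}
D=r_c-r_e,\qquad Q=1+\frac{2r_c}{r_e}>3,\qquad r_m=\frac{3r_er_c}{r_e+2r_c},\qquad \lambda=l(l+1).
\end{equation}
The tortoise coordinate is
\begin{equation}\label{tort}
x=\int_{r_m}^r\frac{dr}{f}=\frac{1}{2K_e}\ln\frac{r-r_e}{r_m-r_e}-\frac{1}{2K_c}\ln\frac{r_c-r}{r_c-r_m}+\frac{1}{2K_o}\ln\frac{r-r_o}{r_m-r_o}.
\end{equation}
Up to a shift, it is $2M$ times the coordinate of Ref.~\cite{Liu}. Since $1/f=O(r^{-2})$ at infinity, $1/K_c=1/K_e+1/K_o$, and so $K_c<K_e$.

For $\Phi=r^{-1}\Psi\,e^{-i\omega t}Y_{lm}$, the equation $\square\Phi=0$ becomes
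\begin{equation}\label{RW}
-\Psi_{xx}+V\Psi=\omega^2\Psi,\qquad V=\frac{f}{r^2}\,(\lambda+rf_r).
\end{equation}
For real $\omega\neq0$, the scattering state and the coefficients $T$, $R$ are defined by
\begin{equation}\label{state}
\Psi=Te^{-i\omega x}+o(1)\quad(r\to r_e),\qquad
\Psi=e^{-i\omega x}+Re^{i\omega x}+o(1)\quad(r\to r_c).
\end{equation}
The greybody factor is $|T|^2$. Every real solution is $\re(\alpha\Psi)$ with $\alpha\in\mathbb C$. It tends to a cosine at each horizon, with complex amplitudes $\alpha T$ and $\alpha+\bar\alpha\bar R$. Hence one cannot in general prescribe the same cosine at both horizons, and we use (\ref{state}) as the boundary condition.

\begin{lemma}\label{map}
Let $\beta=\pi/(2K_e)$, and let $x_0$ be the value of $x$ at $r=0$, reached through $\im r>0$. Then $\im x_0=\beta$. The function $r(x)$ is holomorphic in the strip $|\im x|<\pi/(2K_c)$ cut along the rays $x_0-[0,\infty)$ and $\bar x_0-[0,\infty)$. It is bounded in every narrower cut strip. At $x_0$ it has a branch point,
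\begin{equation}\label{branch}
r^2=-4M(x-x_0)\left[1+O(|x-x_0|^{1/2})\right].
\end{equation}
In $|\im x|<\beta$ we have $|r-r_e|\asymp e^{2K_e\re x}$ as $\re x\to-\infty$, and $|r_c-r|\asymp e^{-2K_c\re x}$ as $\re x\to+\infty$.
\end{lemma}

\noindent\emph{Proof.}
Formula (\ref{tort}) is a Schwarz-Christoffel integral on $\im r>0$. On the real axis, $\im x$ equals $0$ on $(r_e,r_c)$, equals $\beta$ on $(r_o,r_e)$, and equals $\pi/(2K_c)$ outside $[r_o,r_c]$. The real part is monotone on these three arcs of the projective line, except that it turns back at $r=0$. So the boundary of the slit strip $0<\im x<\pi/(2K_c)$ is traversed once, and the map onto this domain is conformal. Reflection gives the lower half. The point $r=\infty$ corresponds to a point of the outer edge, which gives the boundedness. The last two statements follow from $1/f=-r/(2M)+O(r^2)$ and from (\ref{tort}). \hfill$\square$

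\section{Full Scattering Problem}

We use two classical results of Bernstein \cite{Trefethen}. Take an ellipse whose foci are the ends of an interval. Its parameter $\rho$ is the sum of its semiaxes divided by half the length of the interval.

(B1) If a function is holomorphic and bounded by $b$ inside the ellipse, its Chebyshev coefficients on the interval satisfy $|c_j|\le2b\rho^{-j}$.

(B2) A polynomial of degree $N$ that is bounded by $1$ on the interval is bounded by $\rho^N$ on the ellipse.

\subsection{Limit of the Polynomial Fit in the Tortoise Coordinate}

The method of Ref.~\cite{Liu} replaces $r(x)$ by a polynomial on a finite interval and treats the rest of the line as the horizon regions. Accordingly, a \emph{fit of degree $N$} is a function $\tilde r$ that is a polynomial of degree at most $N$ on some compact interval, equals $r_e$ to its left, and equals $r_c$ to its right. Let $E_N$ be the infimum of $\sup_{x\in\mathbb R}|r-\tilde r|$ over all intervals and all coefficients.

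\begin{theorem}\label{fit}
$\displaystyle\limsup_{N\to\infty}E_N^{1/\sqrt N}=\exp\left[-\sqrt\pi\,(K_c/K_e)^{1/4}\right].$
\end{theorem}

\noindent\emph{Proof.}
Put $\nu=2\sqrt{K_eK_c}$, so that the right side is $e^{-\sqrt{\nu\beta}}$. Let $I_A=[-A/(2K_e),A/(2K_c)]$, and let $e^{\mathcal G_A(x)}$ be the parameter of the ellipse around $I_A$ that passes through $x$. Expanding $\mathcal G_A(x)=\mathcal G_1(x/A)$ at the origin gives
\begin{equation}\label{green}
\mathcal G_A(x)=\nu|\im x|/A+O(A^{-2}),\qquad A\to\infty,
\end{equation}
uniformly for bounded $x$.

For the upper bound we balance the truncation and approximation errors, as in Ref.~\cite{Boyd}. Fix $0<b<\beta$ and consider the ellipse $\mathcal G_A<\nu b/A$. For large $A$ it excludes $x_0$, and its centre lies to the right of $\re x_0$. It therefore misses both cuts. Its minor semiaxis tends to $b(K_e+K_c)/\nu<bK_e/K_c<\pi/(2K_c)$. By Lemma \ref{map} and (B1), the error on $I_A$ can be made $O(Ae^{-N\nu b/A})$. Outside $I_A$ it is $O(e^{-A})$. Take $A=\sqrt{\nu bN}$, and then let $b\to\beta$.

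For the lower bound, suppose that for all large $N$ there are fits with error below $e^{-c\sqrt N}$, where $c>\sqrt{\nu\beta}$. Let $y_N$ be their polynomials. By Lemma \ref{map}, the fitting intervals contain $I_{A_N}$ with $A_N=c\sqrt N-\mathrm{const}$. On $I_{A_N}$ we have $|y_{N+1}-y_N|\le2e^{-c\sqrt N}$. By (B2) and (\ref{green}),
\[
|y_{N+1}(x)-y_N(x)|\le\exp\left[-\left(c-\nu|\im x|/c\right)\sqrt N+O(1)\right]
\]
for bounded complex $x$. So $y_N$ converges locally uniformly in $|\im x|<c^2/\nu$ to a holomorphic extension of $r$. This strip contains $x_0$, which contradicts (\ref{branch}). \hfill$\square$

\subsection{Polynomial Approximation with Exact Boundary Conditions}

We split the static region at $r_m$. The index $h=e$ refers to $[r_e,r_m]$ and $h=c$ to $[r_m,r_c]$. It is omitted when a formula holds on both parts. Define
\begin{equation}
z_e=\frac{r_e(r_c-r)}{Dr},\qquad z_c=\frac{r-r_e}{D},\qquad s=-\ln z,\qquad \tau_e=-x,\qquad\tau_c=x.
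\end{equation}
On each part $s$ runs from $0$ at the horizon to $S_h$ at $r_m$, where $S_e=\ln\frac32$ and $S_c=\ln Q$. A prime will denote $d/ds$. With
\begin{equation}
g=\frac{\Lambda D}{3}\left(1-\frac{r_o}{r}\right),\qquad a=(1-z)g,
\end{equation}
we have $f=(r-r_e)(r_c-r)g/D$, and direct substitution gives
\begin{equation}\label{flow}
\frac{dz}{d\tau}=z(1-z)g,\qquad \frac{ds}{d\tau}=-a,\qquad V=agP,\qquad P=p\,(\lambda+rf_r).
\end{equation}
Here
\begin{equation}\label{pg}
\begin{aligned}
p&=\frac{3zr}{\Lambda r_er_c(r-r_o)}, &\qquad \frac{g'}{g}&=\frac{r_o}{r-r_o}\left(1-\frac{r}{r_c}\right) &\qquad&(h=e),\\
p&=\frac{3z}{\Lambda r(r-r_o)}, & \frac{g'}{g}&=-\frac{r_o}{r-r_o}\left(1-\frac{r_e}{r}\right) &&(h=c).
\end{aligned}
\end{equation}
In the static region $3/\Lambda\le r_c(r-r_o)$, $z_er\le r_e$ and $z_cr_c\le r$, so $0\le p\le1$. Also $|rf_r|\le2$, because $2M/r+\Lambda r^2/3\le1$. Thus on $[0,S_h]$
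\begin{equation}\label{real}
2K_c\le g\le QK_c,\qquad |g'|\le g,\qquad |P|\le\lambda+2.
\end{equation}

Let $\psi_h=e^{i\omega\tau}u_h$ be the solution of (\ref{RW}) with $u_h=1$ at the horizon $r_h$. Then $u_{\tau\tau}+2i\omega u_\tau=Vu$. For $v=u'$ this reads
\begin{equation}\label{L}
L_\omega v\equiv(av)'-2i\omega v-gP\,Jv=gP,\qquad u=1+Jv,\qquad (Jv)(s)=\int_0^sv .
\end{equation}
We introduce the weight and inner product
\begin{equation}\label{W}
W=\frac{gz}{K_c}\left(\frac{1-\sqrt{1-z}}{1+\sqrt{1-z}}\right)^{2l+4},\qquad
\langle v,\chi\rangle=\int_0^{S_h}v\bar\chi\,W\,ds,\qquad \|v\|^2=\langle v,v\rangle .
\end{equation}
The approximation is $u_N=1+Jv_N$, where $v_N$ is the polynomial in $s$ of degree at most $N$ such that
\begin{equation}\label{gal}
\langle L_\omega v_N-gP,\;s^j\rangle=0,\qquad j=0,\dots,N.
\end{equation}
This is a linear system $(\mathsf A-2i\omega\mathsf W)\mathsf v=\mathsf b$. The arrays $\mathsf A$, $\mathsf W$ and $\mathsf b$ are real and independent of $\omega$, so they are computed once for all frequencies.

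To join the two parts, put $U_h=u_h(S_h)$ and $w_h=(av_h)(S_h)$, and define
\begin{equation}\label{FG}
F(\omega)=U_ew_c+U_cw_e-2i\omega U_eU_c,\qquad
G(\omega)=U_e(\omega)w_c(-\omega)+U_c(-\omega)w_e(\omega).
\end{equation}
Then $-F$ and $-G$ are the Wronskians, with respect to $x$, of $\psi_e(\omega)$ with $\psi_c(\omega)$ and with $\psi_c(-\omega)$. Expanding $\psi_e$ in these two solutions and using flux conservation, we get for real $\omega\ne0$
\begin{equation}\label{TR}
T=-\frac{2i\omega}{F},\qquad R=-\frac GF,\qquad
\Psi=\begin{cases}Te^{-i\omega x}u_e, & r\le r_m,\\ e^{-i\omega x}\bar u_c+Re^{i\omega x}u_c, & r>r_m,\end{cases}
\end{equation}
and
\begin{equation}\label{flux}
|F|^2=|G|^2+4\omega^2 .
\end{equation}
We define $F_N$ and $G_N$ by inserting $u_N$ and $v_N$ into (\ref{FG}). For $l=0$ we also subtract from each its value at $\omega=0$. Then $T_N$, $R_N$ and $\Psi_N$ are defined by (\ref{TR}). Only the explicit function $x(r)$ enters, and it is never inverted. By Cramer's rule, $T_N$ and $R_N$ are rational in $\omega$, of degree at most $3N+4$.

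\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $0<9\Lambda M^2<1$, $l\ge0$ and $N\ge0$, and put
\begin{equation}\label{eps}
\rho=\frac{2}{\ln Q}+\sqrt{1+\frac{4}{\ln^2Q}},\qquad
\varepsilon_N=Q^{C(l+1)}(N+1)^6\rho^{-N}.
\end{equation}
The system (\ref{gal}) has a unique solution for every real $\omega$. If $\varepsilon_N\le1$, then for all real $\omega\ne0$
\begin{equation}\label{bound}
\left|\frac{T_N}{T}-1\right|+|R_N-R|+\sup_{r_e<r<r_c}|\Psi_N-\Psi|\le\varepsilon_N .
\end{equation}
In particular, with another absolute constant $C'$, the error is at most $\varepsilon\in(0,1)$ whenever
\begin{equation}\label{degree}
N\ge C'\ln Q\,\left[(l+1)\ln Q+\ln(1/\varepsilon)\right].
\end{equation}
\end{theorem}

The proof occupies the next three subsections. There $C$ denotes an absolute constant and $B$ a quantity of the form $Q^{C(l+1)}$. Both may change from line to line. Since $Q>3$, absolute constants and fixed powers of $l+1$ and $\ln Q$ can be absorbed into $B$.

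\subsection{Stability for Every Degree}

\begin{lemma}\label{coer}
For every $v\in C^1[0,S_h]$ and every complex $\omega$,
\begin{equation}
\re\langle L_\omega v,v\rangle\ge(K_c+2\im\omega)\|v\|^2 .
\end{equation}
\end{lemma}

\noindent\emph{Proof.}
Put $\mu=l+2$, $\theta=(1-z)^{-1/2}\ge1$ and $m=gW$. The bracket in (\ref{W}) equals $\exp(-\int_0^s\theta)$. Using (\ref{real}), we find
\begin{equation}\label{logder}
-\frac{(W/a)'}{W/a}=\theta^2+2\mu\theta,\qquad
-\frac{m'}{m}=2\mu\theta+1-\frac{2g'}{g}\ge(2\mu-1)\theta .
\end{equation}
We have $\re\langle(av)',v\rangle=\frac12\int(W/a)(|av|^2)'\,ds$. After integration by parts, the boundary term $\frac12aW|v|^2$ vanishes at $0$ and is nonnegative at $S_h$. Since $a\theta^2=g$, it follows that
\begin{equation}\label{transport}
\re\langle(av)',v\rangle\ge\frac12\int m|v|^2ds+\mu X^2,\qquad X^2=\int\frac m\theta|v|^2ds .
\end{equation}
Next let $Z^2=\int m\theta|Jv|^2ds$. Since $Jv(0)=0$, Eq.~(\ref{logder}) gives the Hardy inequality
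\[
(2\mu-1)Z^2\le-\int m'|Jv|^2ds\le2\int m|Jv||v|\,ds\le2ZX .
\]
Hence
\[
|\langle gP\,Jv,v\rangle|\le(\lambda+2)ZX\le\frac{\lambda+2}{\mu-\frac12}X^2\le\mu X^2,
\]
because $(l+2)(l+\frac32)\ge l^2+l+2$. This is absorbed by the last term of (\ref{transport}). Finally, $m\ge2K_cW$ and $\re(-2i\omega)=2\im\omega$. \hfill$\square$

Thus (\ref{gal}) is uniquely solvable for $\im\omega>-K_c/2$, and $v_N$ is holomorphic in $\omega$ there.

\subsection{Analyticity Uniform in the Frequency}

Let $\gamma=K_c/6$. Let $\mathcal E_h$ be the open ellipse in the $s$ plane with foci $0$ and $S_h$ and with the parameter $\rho$ of (\ref{eps}).

\begin{lemma}\label{anal}
The amplitude $u_h$ is holomorphic for $s\in\mathcal E_h$ and $|\im\omega|<\gamma$, and there $|u_h|\le B$.
\end{lemma}

\noindent\emph{Proof.}
We integrate along trajectories of (\ref{flow}) with complex $z$ and real increments of $\tau$. On these trajectories the estimates do not involve $\re\omega$.

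\emph{Step 1: two domains.} Put
\[
\Omega_e=\{|1-z|<0.9\,|z|\},\qquad \Omega_c=\{0<|z|<3,\ |\arg z|<1\},\qquad \sigma=|1-z|/|z| .
\]
The minor semiaxis of $\mathcal E_c$ is $1$. So on $\mathcal E_c$ we have $|\arg z|<1$ and $(eQ)^{-1}<|z|<e$. On $\mathcal E_e$ we have $|s|<\frac12S_e\bigl(1+\sqrt{1+4/\ln^23}\bigr)<0.63$, so $\sigma=|e^s-1|<0.9$. Thus $z=e^{-s}$ maps $\mathcal E_h$ into $\Omega_h$, and $\sigma\le1+eQ$ on the image.

On $\Omega_e$ we have $\re z>\frac12$, $|z|<10$ and $|\arg z|<\arcsin0.9$. Since $1/r=1/r_c+(1/r_e-1/r_c)z$, it follows that $r_e/10\le|r|\le2r_e$. On $\Omega_c$, the relation $r=r_e+Dz$ gives $r_e\le|r|\le3r_c$ and $r_c|z|\le3|r|$. In both domains $|\arg r|<\arcsin0.9$, and so $|r-r_o|\ge|r_o|$. We insert these bounds into (\ref{flow}) and (\ref{pg}), and use $r_c^2\le3/\Lambda\le3r_c^2$, $2M\le r_e$ and $K_c\le\Lambda D/2$. This yields
\begin{equation}\label{cplx}
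\re g\ge\frac{\Lambda D}{3}\ge4\gamma,\qquad |g|\le C\re g,\qquad |g'|\le C|g|,\qquad |P|\le C(l+1)^2 .
\end{equation}

\emph{Step 2: invariance.} Along the flow, $\sigma_\tau=-\sigma\re g$. Hence $\Omega_e$ is forward invariant, and no trajectory in $\Omega_c$ approaches $z=0$. On the rest of $\partial\Omega_c$ we use $(\ln z)_\tau=(1-z)g$. The identity
\[
\im[(1-z)g]=-\frac{\Lambda D}{3}\left(1+\frac{|r_o|r_c}{|r|^2}\right)\im z
\]
shows that the flow points inward on the two rays. On the arc $|z|=3$, $0\le\arg z\le1$, we have $0\le\arg(z-1)<\pi/2$ and $-1\le\arg g\le0$. So $\re[(1-z)g]<0$ there, and by symmetry on the lower arc. Thus $\Omega_c$ is also invariant. In both domains $\sigma$ decays at least as fast as $e^{-4\gamma\tau}$.

\emph{Step 3: a majorant.} Let $\eta=\sigma/(1+\sigma)$. Then $|1-z|\le C\eta$ and $\eta_\tau=-\eta(1-\eta)\re g$. By (\ref{cplx}),
\[
|V|\le C(l+1)^2|g|^2\eta,\qquad |g_\tau|=|ag'|\le C|g|^2\eta .
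\]
For $\varphi=A|g|\sqrt\eta$ with a constant $A>0$, we obtain
\[
\varphi_\tau\le\left(C|g|\eta-\tfrac12\re g\right)\varphi\le\left(C|g|\sqrt\eta-2\gamma\right)\varphi .
\]
If $A$ is a sufficiently large absolute multiple of $l+1$, then $\varphi^2-\varphi_\tau-2\gamma\varphi\ge|V|$. Moreover,
\begin{equation}\label{intphi}
\int_\tau^\infty\varphi\,d\tau'\le CA\int_0^{\sigma(\tau)}\frac{d\sigma}{\sqrt{\sigma(1+\sigma)}}=2CA\operatorname{arsinh}\sqrt{\sigma(\tau)} .
\end{equation}
The decreasing function $Y=\exp\int_\tau^\infty\varphi$ therefore satisfies $Y_{\tau\tau}+2\gamma Y_\tau\ge|V|Y$ and $Y(\infty)=1$. Two integrations give
\begin{equation}\label{super}
Y(\tau)\ge1+\int_0^\infty\frac{e^{2\gamma t}-1}{2\gamma}\,(|V|Y)(\tau+t)\,dt .
\end{equation}

\emph{Step 4: the amplitude.} The function $u$ solves the Volterra equation
\begin{equation}\label{volt}
u(\tau)=1+\int_0^\infty\frac{e^{2i\omega t}-1}{2i\omega}\,(Vu)(\tau+t)\,dt .
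\end{equation}
We use this equation along the trajectory through each $z\in\Omega_h$. For $|\im\omega|<\gamma$, its kernel is bounded in modulus by the kernel of (\ref{super}). Hence the moduli of the terms of the Neumann series add up to at most $Y$. Each term is holomorphic in $(z,\omega)$, since the flow is holomorphic in its initial point and the integrals converge locally uniformly. The sum is therefore holomorphic, and it agrees with the usual amplitude for real arguments. By (\ref{intphi}), $Y\le B$ when $\sigma\le1+eQ$. \hfill$\square$

\subsection{Error of the Scattered Field}

\noindent\emph{Proof of Theorem \ref{main}.}
Let $n=N+1$ and $|\im\omega|<\gamma$. Solvability follows from Lemma \ref{coer}.

\emph{Step 1: the amplitudes.} Let $\tilde v$ be the derivative of the Chebyshev series of $u$ on $[0,S_h]$, truncated at degree $n$. On $[-1,1]$, the first two derivatives of the $j$th Chebyshev polynomial are bounded by $j^2$ and $j^4$. Also $(1-1/\rho)^{-1}\le C\ln Q$. So Lemma \ref{anal} and (B1) give
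\begin{equation}\label{cheb}
\|v\|_\infty\le B,\qquad \|v-\tilde v\|_\infty\le Bn^2\rho^{-N},\qquad \|v'-\tilde v'\|_\infty\le Bn^4\rho^{-N}.
\end{equation}
The bracket in (\ref{W}) lies between $z/4$ and $1$, and $z\ge1/Q$. Hence $B^{-1}\le W\le B$. Let $\chi$ be a polynomial of degree at most $N$. Its Legendre expansion gives $\|\chi\|_\infty^2\le n^2S_h^{-1}\int|\chi|^2ds$, and Markov's inequality gives $\|\chi'\|_\infty\le2N^2S_h^{-1}\|\chi\|_\infty$. Therefore
\begin{equation}\label{inv}
\|\chi\|_\infty\le Bn\|\chi\|,\qquad \|\chi'\|_\infty\le Bn^3\|\chi\| .
\end{equation}
Let $\Pi$ be the projection onto these polynomials that is orthogonal for (\ref{W}). Put $d=v-\Pi v=(v-\tilde v)-\Pi(v-\tilde v)$. By (\ref{cheb}) and (\ref{inv}),
\[
\|d\|_\infty+\|d'\|_\infty\le Bn^5\rho^{-N}.
\]
Now take $\chi=\Pi v-v_N$. Equations (\ref{L}) and (\ref{gal}) give $\langle L_\omega(d+\chi),\chi\rangle=0$. Since $\langle d,\chi\rangle=0$, the frequency drops out of the term containing $d$:
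\begin{equation}
\langle L_\omega\chi,\chi\rangle=-\langle L_0d,\chi\rangle .
\end{equation}
By (\ref{real}), $\|L_0d\|\le BK_c(\|d\|_\infty+\|d'\|_\infty)$. Lemma \ref{coer} gives $\frac23K_c\|\chi\|\le\|L_0d\|$. One more use of (\ref{inv}) yields
\begin{equation}\label{amp}
\|v-v_N\|_\infty+\|u-u_N\|_\infty\le Bn^6\rho^{-N}.
\end{equation}
Since $n^6\rho^{-N/2}\le C\ln^6Q$, the functions $u_N$ and $v_N$ are also bounded by $B$. Hence (\ref{FG}) gives
\begin{equation}\label{FGerr}
|F-F_N|+|G-G_N|\le Bn^6\rho^{-N}(K_c+|\omega|),\qquad |F|\le B(K_c+|\omega|).
\end{equation}
For $l=0$ the static solutions are $\psi_h=r/r_h$, so $F(0)=G(0)=0$. The subtraction made in that case therefore preserves (\ref{FGerr}).

\emph{Step 2: low frequencies.} We claim that for all real $\omega$
\begin{equation}\label{rel}
|F-F_N|+|G-G_N|\le Bn^6\rho^{-N}|F| .
\end{equation}
For $|\omega|\ge\gamma$ this follows from (\ref{FGerr}), since $|F|\ge2|\omega|$ by (\ref{flux}). Let $|\omega|<\gamma$.

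If $l=0$, then $F-F_N$ and $G-G_N$ vanish at $\omega=0$. Schwarz's lemma in the disc $|\omega|<\gamma$ bounds them by $Bn^6\rho^{-N}|\omega|$, and (\ref{rel}) follows.

If $l\ge1$, the static functions $\phi_h=\psi_h/r$ satisfy $(r^2f\phi_r)_r=\lambda\phi$, with $\phi_h$ regular at $r_h$ and $\phi_h(r_h)=1/r_h$. Thus $\phi_e$ is increasing, and it grows at most logarithmically at $r_c$. Evaluating the constant $F(0)=r^2f(\phi_c\,\partial_r\phi_e-\phi_e\,\partial_r\phi_c)$ at $r_c$ gives
\[
F(0)=\frac{\lambda}{r_c}\int_{r_e}^{r_c}\phi_e\,dr\ge\frac{2D}{r_er_c}\ge\frac{\Lambda D}{2}\ge K_c .
\]
Schwarz's lemma gives $|F(\omega)-F(0)|\le B|\omega|$. For real $\omega$ it follows that $K_c\le|F|+B|\omega|\le B|F|$. Together with (\ref{FGerr}), this proves (\ref{rel}).

\emph{Step 3: the field.} Write the right side of (\ref{rel}) as $\delta|F|$. If the constant in (\ref{eps}) is large enough, then $\varepsilon_N\le1$ implies $\delta\le\frac12$, and so $|F_N|\ge|F|/2$. Since $|G|\le|F|$, we obtain $|T_N/T-1|\le2\delta$ and $|R_N-R|\le2\delta$. The estimate for $\Psi_N$ follows from (\ref{TR}), (\ref{amp}) and $|T|,|R|\le1$. This proves (\ref{bound}). Finally, $\varepsilon_N\le B\rho^{-N/2}$ and $\ln\rho\ge1/(C\ln Q)$, which gives (\ref{degree}). \hfill$\square$

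The uniformity in $\omega$ carries over to pulses. A real incident profile $q\in L^2(\mathbb R)$ with unitary Fourier transform $\hat q$ produces the real field $\psi(t,r)=(2\pi)^{-1/2}\int\hat q(\omega)\Psi e^{-i\omega t}d\omega$. Let $\psi_N$ be the same integral with $\Psi_N$, which is also real. By Plancherel's theorem and (\ref{bound}),
\begin{equation}\label{pulse}
\sup_{r_e<r<r_c}\int_{-\infty}^\infty|\psi_N-\psi|^2dt\le\varepsilon_N^2\int_{-\infty}^\infty q^2dt .
\end{equation}
No smoothness or band limit is required of the pulse.

\subsection{Optimality of the Geometric Rate}

For fixed $\Lambda$, $M$ and $l$, Theorem \ref{main} approximates $R$ on the whole real axis by rational functions of degree $O(\ln(1/\varepsilon))$. No other choice of variable, basis or mesh that leads to rational functions can improve this order.

\begin{theorem}\label{opt}
There is an absolute constant $c>0$ such that the following holds for fixed $\Lambda$, $M$, $l$ and all sufficiently small $\varepsilon$. If a rational function $\mathcal R$ satisfies $\bigl||\mathcal R(\omega)|-|R(\omega)|\bigr|\le\varepsilon$ for all $\omega>0$, then its degree is at least $c\ln(1/\varepsilon)$.
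\end{theorem}

\noindent\emph{Proof.}
We first need
\begin{equation}\label{high}
|R(\omega)|=2e^{-2\beta\omega}\,[1+o(1)],\qquad\omega\to+\infty .
\end{equation}
The Bessel approximation at $r=0$ behind this formula is well known \cite{Neitzke,HNS,Interior}. We include a proof for completeness.

By Lemma \ref{map}, $V\sim-1/[4(x-x_0)^2]$ as $x\to x_0$, and $(x-x_0)^2V$ is bounded in $0\le\im x<\beta$. The Volterra equations on horizontal half-lines continue $\psi_e(-\omega)$ and $\psi_c(\omega)$ holomorphically to this strip. They behave like $e^{i\omega x}$ at its left and right ends respectively, and their Wronskian has modulus $|G|$.

Put $y=\omega(x-x_0)$ and restrict to the line $\im y=-1$. By dominated convergence, $\omega^{-2}V\to-1/(4y^2)$ in $L^1$ on this line. Jost solutions and their derivatives depend continuously on an $L^1$ potential. So after division by $e^{i\omega x_0}$, and up to constant phases, the two solutions converge to
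\[
\sqrt{\pi y/2}\;H_0^{(2)}(e^{i\pi}y)=\sqrt{\pi y/2}\,\left[H_0^{(1)}(y)+2H_0^{(2)}(y)\right]
\qquad\text{and}\qquad \sqrt{\pi y/2}\;H_0^{(1)}(y).
\]
The Wronskian of these limits has modulus $4$. Hence $|G|=4\omega e^{-2\beta\omega}[1+o(1)]$, and (\ref{flux}) gives (\ref{high}).

Now define $\omega_*$ by $e^{-2\beta\omega_*}=\varepsilon$. For small $\varepsilon$, Eq.~(\ref{high}) gives $|\mathcal R|\ge\sqrt\varepsilon/2$ on $I_1=[\omega_*/4,\omega_*/2]$ and $|\mathcal R|\le4\varepsilon$ on $I_2=[\omega_*,2\omega_*]$. For $\zeta\in\mathbb C$, let $\Delta(\zeta)$ be the mean of $\ln|\omega-\zeta|$ over $I_1$ minus its mean over $I_2$. This is a fixed continuous function of $\zeta/\omega_*$ that vanishes at infinity, so $|\Delta|\le C$. Summing over the zeros and poles of $\mathcal R$, we get $\ln[1/(8\sqrt\varepsilon)]\le2C\deg\mathcal R$. \hfill$\square$

\subsection{Nariai Case: $\Lambda M^2=0.11$}

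Here $r_e\approx2.839M$ and $r_c\approx3.188M$. Theorem \ref{fit} gives the rate $e^{-1.74\sqrt N}$ for the best fit in the tortoise coordinate. In Theorem \ref{main}, $Q\approx3.25$ and $\rho\approx3.67$, so each further degree asymptotically divides the error bound by about $3.67$. As $9\Lambda M^2\to1$, we have $Q\to3$ and $\rho$ tends to about $3.90$. The estimate is therefore uniform in the Nariai limit, although both surface gravities tend to zero.

\subsection{Widely Separated Horizons Case: $\Lambda M^2\le10^{-3}$}

For $\Lambda M^2=10^{-3}$ the horizons are $r_e\approx2.003M$ and $r_c\approx53.74M$. The rate of the best fit is $e^{-0.91\sqrt N}$, while $\rho\approx1.62$.

The difference grows as $\Lambda$ decreases. The exponent in Theorem \ref{fit} vanishes like $(\Lambda M^2)^{1/8}$. On the other hand $Q\le1+\sqrt{3/(\Lambda M^2)}$, so the degree (\ref{degree}) grows only like the square of $\ln[1/(\Lambda M^2)]$. Ref.~\cite{Liu} notes that its values of $\Lambda$ are far above the observed $10^{-52}\,\mathrm m^{-2}$. For that value and ten solar masses, the rate of the best fit is about $\exp(-8\times10^{-6}\sqrt N)$, whereas $\ln Q\approx51$ and $\rho\approx1.04$.

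\section{Conclusion}

We have given a polynomial solution of real scalar field scattering in SdS space with a proved error bound. The results are as follows.

1. The best polynomial fit of $r(x)$ has the root-exponential rate $\exp[-(K_c/K_e)^{1/4}\sqrt{\pi N}]$, in the sense of Theorem \ref{fit}. No choice of the fitting interval improves it.

2. The scheme (\ref{gal}) is solvable for every degree and converges geometrically. One degree serves all real frequencies, all points between the horizons and all square-integrable pulses. The transmission coefficient is obtained with relative accuracy, even where it is very small. The degree is linear in $l$, bounded in the Nariai limit, and polylogarithmic in $1/(\Lambda M^2)$.

3. The order $\ln(1/\varepsilon)$ of the degree is optimal among approximations that are rational in the frequency. We do not claim that the dependence on $l$ or $\Lambda$ is optimal. The absolute constants have not been evaluated, and the estimates assume exact integrals and exact arithmetic in (\ref{gal}).

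\end{document}
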